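# Static Priority and Switching Curves in the Triage of Impatient Jobs

Claude

*Autonomous unpublished manuscript*

## Abstract

A fixed priority list is the simplest way to ration a server among jobs that may be lost while they wait, but it is not always optimal. Exact conditions for its optimality have been available for two job classes with a common service distribution. For unequal exponential service rates, Chen, Gayon and Lemaire (2023) conjectured that a set of necessary conditions is also sufficient when the classes share a reward or a lifetime rate.

This paper gives the exact conditions in both cases. Two inequalities are necessary for all parameters, and they are sufficient outside an explicit exceptional set of rates, on which they can be insufficient. When service is faster than abandonment, the characterization extends to any number of classes. With one further inequality, the list remains optimal under arbitrary arrivals, which yields an exact form of the $c\mu$ rule for queues with abandonment and a common service rate. Finally, we prove that the optimal two-class clearing policy is given by a switching curve when service rates are equal, and also for non-exceptional rates when service is preemptive and faster than abandonment.

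**Keywords:** Stochastic scheduling; Abandonment; Triage; Priority policies; Threshold policies

## 1 Introduction

After a mass-casualty event, many patients need the same scarce resource, and some will die if they wait too long. Patients differ in how long they can wait, how long they take to treat, and how much treatment helps them. Triage protocols sort them into classes and treat the classes in a fixed order. Call centers and transplant waiting lists use similar rules.

Whether a fixed order is optimal depends on two forces. When the backlog is large, server time is the binding constraint, and the class that earns reward fastest should go first. When the backlog is small, most jobs can be saved, and it may pay to start with the job most likely to be lost. A fixed order must be right in both situations and in every situation between them.

Most of the literature gives sufficient conditions, asymptotic results or heuristics. Chen, Gayon and Lemaire (2023) obtained the first necessary and sufficient conditions, for two classes with the same service distribution. They left unequal service rates as a conjecture. The equal-reward case, in which the aim is to maximize the number of survivors, goes back to Argon, Ziya and Righter (2008).

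Unequal service rates are difficult because exchanging two jobs changes the times of later decisions. We handle this with an exact interchange identity. It reduces the comparison of two classes to the sign of an affine function of two marginal values. These values lie in a small polygon, and the conditions for priority appear at its corners.

Section 4 derives the two necessary conditions and proves their sufficiency for two classes, including both conjectured cases. Section 5 treats any number of classes and arbitrary arrivals. Section 6 describes the optimal policy when no fixed order is optimal.

## 2 Related Literature

One line of work studies clearing systems, in which all jobs are present at time zero (Glazebrook et al., 2004; Argon et al., 2008; Jacobson et al., 2012; Cao, 2017). Argon et al. show that, with equal rewards, a class with both shorter lifetimes and shorter service should go first. Jacobson et al. allow class-dependent rewards and give partial structural results and threshold heuristics. Closest to this paper is Chen et al. (2023), whose characterization allows a general service distribution provided that it is common to the two classes.

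Another line studies queues with arrivals. Down, Koole and Lewis (2011) prove optimality of priority for two classes with a common service rate when values and abandonment rates are ordered alike. Okada (2026) proves such a result for many classes with random compatibility. Bhulai, Blok and Spieksma (2022) allow unequal service rates and require the indices $c$, $c\mu$ and $c\mu/\theta$ to agree. These conditions are sufficient but not necessary. Atar, Giat and Shimkin (2010) establish asymptotic optimality of the $c\mu/\theta$ rule, and Larrañaga, Ayesta and Verloop (2013) derive a switching curve in a fluid model.

Our results are exact characterizations for the stochastic model. The proof for arrivals carries a priority inequality through time together with a bound on marginal values, as in Down et al. and Okada. The interchange identity, and the sharper bounds used with it, are what allow the sufficient conditions to meet the necessary ones.

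## 3 Model

### 3.1 Setup and Notation

There is one server and there are $K$ job classes. A class-$i$ job has an exponential service time with rate $\mu_i>0$ and pays $R_i>0$ on completion. While it waits, it abandons at rate $\theta_i>0$. All these times are independent. Except in Section 5.2, there are no arrivals, and the objective is expected total reward. Write

$$
\rho_i=R_i\mu_i,\qquad m_i=\mu_i-\theta_i,\qquad \varepsilon_i=\theta_i/\mu_i .
$$

A state $x\in\mathbb Z_+^K$ counts the jobs of each class, $|x|$ is their total number, and $e_i$ is the $i$-th unit vector. The *top class* of $x\ne0$ is the smallest $i$ with $x_i>0$. Let

$$
X_i=\{x: x_k=0\text{ for all }k<i\}.
$$

We use the differences $\Delta_if(x)=f(x+e_i)-f(x)$ and $\nabla_if(x)=f(x)-f(x-e_i)$.

**Definition 1 (Priority policy).** The priority policy always serves the top class. It is *optimal* if it is optimal from every initial state.

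### 3.2 The Abandonment Operator

Define

$$
Af(x)=\sum_i\theta_ix_i\nabla_if(x),
$$

so that $-A$ generates the abandonment process. For $c>0$, the equation $(c+A)f=g$ reads

$$
\Big(c+\sum_i\theta_ix_i\Big)f(x)=g(x)+\sum_i\theta_ix_if(x-e_i).
$$

Hence $(c+A)^{-1}g(x)$ is a combination of the values $g(y)$, $y\le x$, with nonnegative weights summing to $1/c$. These operators commute with each other and with $A$, so we write their products as fractions. Directly from the definition,

$$
(Af)(x+e_i)=A[f(\cdot+e_i)](x)+\theta_i\Delta_if(x),\qquad \Delta_iA=(\theta_i+A)\Delta_i. \tag{1}
$$

### 3.3 Optimality Equations

In the *nonpreemptive* model, a service cannot be interrupted. With $G_i=\mu_i/(\mu_i+A)$, the optimal value satisfies $V(0)=0$ and

$$
V(z)=\max_{i:\,z_i>0}\{R_i+G_iV(z-e_i)\}. \tag{2}
$$

In the *preemptive* model, an interrupted job returns to the queue. The optimal value satisfies $V(0)=0$ and

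$$
AV(z)=\max_{i:\,z_i>0}\{\rho_i-m_i\nabla_iV(z)\}. \tag{3}
$$

Each equation determines $V$ by induction on $|z|$. In both models $V$ is nondecreasing, because an additional job can be ignored. In particular, idling is never useful.

The priority policy never preempts, so it has the same value $W$ in both models. Define

$$
D_j(x)=W(x+e_j)-R_j-G_jW(x),\qquad u_j=(\mu_j+A)D_j .
$$

Both functions vanish on $X_j$. By (1),

$$
u_j=(\mu_j+A)\Delta_jW+AW-\rho_j=(AW)(\cdot+e_j)-\rho_j+m_j\Delta_jW. \tag{4}
$$

Thus $D_j$ and $u_j$ are the slacks of $W$ in (2) and (3).

**Observation 1.** The priority policy is optimal without preemption if and only if $D_j\ge0$ for all $j$. It is optimal with preemption if and only if $u_j\ge0$ for all $j$. The second property implies the first.

### 3.4 Scope of the Assumptions

Service times and lifetimes are exponential throughout. Section 4 places no further restriction on the rates. Section 5, and the preemptive part of Section 6, assume that service is faster than abandonment. This assumption is automatic in models where jobs can also abandon during service, because $\mu_i$ is then the sum of the two departure rates.

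## 4 Optimality of the Priority Policy

### 4.1 Two Necessary Conditions

For classes $i<j$, consider the conditions

$$
R_i\mu_i\ge R_j\mu_j, \tag{C1}
$$

$$
R_i\theta_i(\mu_i+\theta_j)\ge R_j\theta_j(\mu_j+\theta_i). \tag{C2}
$$

The first comes from a large backlog. The second comes from the state with one job of each class.

**Proposition 1.** If the priority policy is optimal in either model, then (C1) and (C2) hold for all $i<j$.

Appendix B.1 gives the proof.

### 4.2 Sufficiency for Two Classes

**Definition 2 (Exceptional pair).** A pair $i<j$ is *exceptional* if it is of one of two types:

- Type I: $\varepsilon_j<\varepsilon_i<1$ and $\theta_i<\theta_j$.
- Type II: $1<\varepsilon_j<\varepsilon_i$ and $\mu_i>\mu_j$.

Type I forces $\mu_i<\mu_j$, and type II forces $\theta_i>\theta_j$. The classes of an exceptional pair therefore differ in both rates.

**Theorem 1.** Let $K=2$ and let service be nonpreemptive. Suppose that the pair $(1,2)$ is not exceptional, or that it is of type II with $R_1\ge R_2$. Then the priority policy is optimal if and only if (C1) and (C2) hold.

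The theorem is proved in Appendix A. Equal lifetime rates exclude both exceptional types. With equal rewards, type I violates (C1), and type II is covered by the theorem. This settles the two cases conjectured by Chen et al. (2023).[^1]

**Corollary 1.** Let $K=2$, let service be nonpreemptive, and let the service rates be arbitrary.

1. If $R_1=R_2$, priority to class 1 is optimal if and only if $\mu_1\ge\mu_2$ and $\mu_1\theta_1\ge\mu_2\theta_2$.
2. If $\theta_1=\theta_2=\theta$, it is optimal if and only if $R_1\mu_1\ge R_2\mu_2$ and $R_1(\mu_1+\theta)\ge R_2(\mu_2+\theta)$.

[^1]: We rely on the description of the conjecture in their abstract and derive the inequalities here. Since Corollary 1 is an equivalence, it decides any proposed set of conditions for these two cases.

### 4.3 The Failure of Sufficiency for Exceptional Pairs

Neither exception can be dropped.

**Example 1.** In both instances below, (C1) and (C2) hold with equality. The last two columns give the value of starting with each class in state $(1,2)$.

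| Type | $(\mu_1,\mu_2)$ | $(\theta_1,\theta_2)$ | $(R_1,R_2)$ | $V(0,2)$ | $V(1,1)$ | Class 1 first | Class 2 first |
|---|---|---|---|---|---|---|---|
| I | $(3,6)$ | $(2,3)$ | $(2,1)$ | $5/3$ | $5/2$ | $26/9$ | $191/66$ |
| II | $(3,2)$ | $(6,3)$ | $(2,3)$ | $21/5$ | $7/2$ | $22/5$ | $487/110$ |

Starting with class 2 is strictly better, by $1/198$ and $3/110$ respectively.

## 5 Many Classes and Arrivals

This section allows any $K$, under the following assumption.

**Assumption 1.** $\mu_i>\theta_i$ for every class, and no pair $i<j$ is exceptional.

### 5.1 The Clearing System

**Theorem 2.** Under Assumption 1, with or without preemption, the priority policy is optimal if and only if (C1) and (C2) hold for all $i<j$.

Appendix B.2 gives the proof.

### 5.2 Arbitrary Arrivals

Now allow preemption, and let jobs arrive according to any locally finite process that is independent of service times and lifetimes. We add the condition

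$$
R_i\theta_i\ge R_j\theta_j. \tag{C3}
$$

**Theorem 3.** Let Assumption 1 hold, together with (C1)–(C3) for all $i<j$. Then, for every initial state, every arrival process and every $T$, the priority policy maximizes the expected reward collected by time $T$.

Appendix B.3 gives the proof. Condition (C3) follows from (C2) when $m_i\le m_j$. Hence, under Assumption 1 and $m_1\le\dots\le m_K$, conditions (C1) and (C2) are necessary and sufficient for the conclusion of Theorem 3.

This case includes the standard queue with a common service rate $\nu$, holding costs $c_i>0$, and abandonment both before and during service. By flow conservation, the expected class-$i$ cost up to time $T$ is

$$
\frac{c_i}{\theta_i}\,\mathbb E\big[x_i(0)+N_i(T)-x_i(T)-\nu B_i(T)\big],
$$

where $N_i$ counts arrivals and $B_i$ is the time spent serving the class. Minimizing cost is therefore our problem with $\mu_i=\nu+\theta_i$, $m_i=\nu$ and $\rho_i=c_i\nu/\theta_i$. The term $\mathbb E\,x_i(T)$ tends to zero when the expected number of arrivals is finite, and it is bounded under Poisson arrivals. No pair is exceptional, since $\varepsilon_i=\theta_i/(\nu+\theta_i)$ is below one and increases with $\theta_i$.

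**Corollary 2.** In this queue, the priority policy minimizes expected total cost, for every initial state and every arrival process with a finite expected number of jobs, if and only if

$$
\frac{c_i}{\theta_i}\qquad\text{and}\qquad\frac{c_i}{\nu+\theta_i}
$$

are both nonincreasing in $i$. It then also minimizes long-run average cost under Poisson arrivals at any rates.

For a common service rate, Bhulai et al. (2022) require $c_i/\theta_i$ and $c_i$ to be nonincreasing. Corollary 2 weakens the second requirement, so a class can deserve priority even though its holding cost is lower.

## 6 The Optimal Policy When Priority Fails

We return to two classes without arrivals. The next result shows that, as the number of more patient jobs grows, the optimal decision changes at most once.

**Theorem 4.** Let $K=2$ and $\theta_1\le\theta_2$, with arbitrary rewards. Suppose that either

1. service is nonpreemptive and $\mu_1=\mu_2$, or
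2. service is preemptive and $\varepsilon_1\le\varepsilon_2<1$.

Then for each $z_2\ge1$ there is a threshold $t(z_2)\in\{1,2,\dots,\infty\}$ such that it is optimal to serve class 2 when $z_1<t(z_2)$ and class 1 when $z_1\ge t(z_2)$.

Appendix B.4 gives the proof. After relabelling the classes, part 2 covers all rates with $\varepsilon_1,\varepsilon_2<1$ except those of type I. For type I the conclusion can fail.

**Example 2.** Take the type I rates of Example 1, with preemption and rewards $(2+\eta,1)$ for a small $\eta>0$.

- At $(1,1)$, class 1 is strictly better, because (C2) is strict.
- At $(2,1)$, class 2 is strictly better, because $u_2(2e_1)=-3/40$ when $\eta=0$.
- At $(n,1)$ with $n$ large, class 1 is strictly better again. Indeed, (3) gives $0\le\nabla_1V(n,1)\le\rho_1/(n\theta_1)$, and $\rho_1>\rho_2$.

## 7 Conclusion

This paper determines when a fixed priority list is optimal for impatient jobs with unequal service rates. For two classes, the large-backlog condition and the two-job condition are decisive outside an explicit exceptional set, and they are always decisive when rewards or lifetime rates coincide. When service is faster than abandonment, the same conditions govern any number of classes, and a third condition accommodates arbitrary arrivals. When the two conditions disagree, a switching curve is optimal in the settings of Theorem 4.

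Two questions remain open. We do not have a closed-form criterion for all exceptional pairs. We also do not prove the switching curve with arrivals, or for nonpreemptive service at unequal rates.

## Appendix A: Proof of Theorem 1

### A.1 Proof Outline

Necessity is Proposition 1. For sufficiency, we state two lemmas that hold for any $K$ and then distinguish five cases.

Fix $i<j$ and write

$$
\delta=\rho_i-\rho_j,\qquad p=\mu_i+\theta_j,\qquad q=\mu_j+\theta_i,\qquad \kappa=\mu_i/p,
$$

$$
\alpha=\theta_j\mu_i-\theta_i\mu_j=\theta_jm_i-\theta_im_j=\mu_i\mu_j(\varepsilon_j-\varepsilon_i).
$$

Let $a=\Delta_iW$, $b=\Delta_jW$ and $b'=b(\cdot+e_i)$. Thus $b$ and $b'$ are the marginal values of a class-$j$ job without and with an extra class-$i$ job. Define the affine function

$$
S(y,y')=\theta_i\delta-\alpha y+\theta_j(m_i-m_j)y'.
$$

**Lemma 1 (Interchange identity).** On $X_i$,

$$
(p+A)b'=\mu_ib, \tag{5}
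$$

$$
(\mu_i+A)[u_j(\cdot+e_i)]=m_iu_j+S(b,b'). \tag{6}
$$

Identity (5) also holds for $i=j$.

**Lemma 2 (Corner values).** Suppose that (C1) and (C2) hold for the pair.

1. $S\ge0$ at $(0,0)$ and at $(R_j,\kappa R_j)$.
2. If $m_i,m_j>0$ and the pair is not exceptional, then $S\ge0$ at $(\kappa R_j,\kappa R_j)$.
3. If (C3) holds, then $S\ge0$ at $(R_j,0)$.

### A.2 Proof of Lemma 1

On $X_i$ we have $W(\cdot+e_i)=R_i+G_iW$. Applying $\Delta_j$ and using (1) gives (5).

Next, $u_i=0$ on $X_i$. Equation (4) for the two classes gives

$$
(\mu_i+A)a=\rho_i-AW=\delta+(\mu_j+A)b-u_j. \tag{7}
$$

Applying $\Delta_i$ to the first expression in (4) gives

$$
u_j(\cdot+e_i)=u_j-(q+A)(b-b')+(\theta_i+A)a.
$$

Apply $\mu_i+A$ to this equation and substitute (7). By (5), $b=(p+A)b'/\mu_i$ and $b-b'=(\theta_j+A)b'/\mu_i$. We obtain

$$
(\mu_i+A)[u_j(\cdot+e_i)]=m_iu_j+\theta_i\delta-P(A)b'/\mu_i,
$$

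where

$$
P(s)=(\theta_j+s)(\mu_i+s)(q+s)-(\theta_i+s)(\mu_j+s)(p+s).
$$

The cubic and quadratic terms of $P$ cancel, and the coefficient of $s$ is $\alpha$. Evaluating at $s=-p$ and at $s=-\mu_j$ shows that

$$
P(s)=\alpha(p+s)-\mu_i\theta_j(m_i-m_j)=\alpha(\mu_j+s)-\theta_im_j(\mu_i-\mu_j). \tag{8}
$$

The first form, together with (5), gives (6). ∎

### A.3 Proof of Lemma 2

Substitution gives

$$
S(y,y)=\theta_i\delta+(\theta_i-\theta_j)m_jy,
$$

$$
S(R_j,\kappa R_j)=\kappa(R_i\theta_ip-R_j\theta_jq),\qquad S(R_j,0)=\mu_i(R_i\theta_i-R_j\theta_j).
$$

These formulas prove parts 1 and 3, and they prove part 2 when $\theta_i\ge\theta_j$. In the remaining case of part 2, $\theta_i<\theta_j$ and the pair is not of type I, so $\alpha\ge0$. Then $S(\kappa R_j,\kappa R_j)\ge S(R_j,\kappa R_j)\ge0$. ∎

### A.4 Proof of Sufficiency

Let $i=1$, $j=2$, $u=u_2$ and $D=D_2$. Every state lies in $X_1$, so $D_1=0$. By Observation 1, it suffices to prove $u\ge0$ or $D\ge0$.

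**Case 1: $\varepsilon_1\le\varepsilon_2$.** Here $\alpha\ge0$. Since $u(ne_2)=0$, equation (4) gives

$$
b(ne_2)=\frac{\rho_2}{\mu_2+n\theta_2}. \tag{9}
$$

By (5) and (1),

$$
b(\cdot+e_1)=\frac{\mu_1}{p+A}\,b,\qquad \Delta_2b(\cdot+e_1)=\frac{\mu_1}{p+\theta_2+A}\,\Delta_2b .
$$

Induction on $x_1$ shows that $0\le b\le R_2$ and $\Delta_2b\le0$ everywhere. It follows that $b'\le\kappa R_2$.

Now write out (5) at $x$, using $b'(x-e_1)=b(x)$ and $\nabla_2b'\le0$. This gives

$$
(p+\theta_1x_1)b'(x)\ge(\mu_1+\theta_1x_1)b(x),
$$

so $b'\ge\kappa b$. Hence $(b,b')$ lies in the triangle with corners $(0,0)$, $(R_2,\kappa R_2)$ and $(0,\kappa R_2)$. Lemma 2 gives $S\ge0$ at the first two corners, and $\alpha\ge0$ then gives it at the third. Thus $S(b,b')\ge0$ everywhere.

At $x$, identity (6) reads

$$
(\mu_1+\theta_1x_1+\theta_2x_2)\,u(x+e_1)=(m_1+\theta_1x_1)\,u(x)+\theta_2x_2\,u(x+e_1-e_2)+S(b(x),b'(x)).
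$$

If $x_1=0$, then $u(x)=0$. Otherwise $m_1+\theta_1x_1\ge\mu_1>0$. Induction on $|x|$ gives $u\ge0$.

**Case 2: $\varepsilon_2<\varepsilon_1<1$.** The pair is not exceptional, so Assumption 1 holds and Theorem 2 applies. The proof of Theorem 2 does not use Theorem 1.

**Case 3: $\varepsilon_2\le1\le\varepsilon_1$.** Here $m_1\le0\le m_2$. The preemptive optimal value $V$ is nondecreasing, so

$$
\rho_1-m_1\nabla_1V\ge\rho_1\ge\rho_2\ge\rho_2-m_2\nabla_2V.
$$

Priority is therefore optimal with preemption, and hence also without it.

**Preparation for the last two cases.** It remains to treat $1<\varepsilon_2<\varepsilon_1$, where $\alpha<0$ and $m_2<0$. We have

$$
W(\cdot+e_1+e_2)=W+a+b',\qquad (G_2W)(\cdot+e_1)=G_2W+\frac{\mu_2}{q+A}\,a.
$$

The definition of $D$ and (5) then give

$$
D(\cdot+e_1)=D+\frac{\theta_1+A}{q+A}\,a-\frac{\theta_2+A}{p+A}\,b. \tag{10}
$$

We prove that $W$ equals the nonpreemptive optimal value $V$, by induction on the number of jobs. A choice arises only at states $z=x+e_1+e_2$, and there we must show $D(x+e_1)\ge0$. By the induction hypothesis, $W=V$ on all smaller states. Equation (2) and the monotonicity of $V$ imply that

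$$
D,\ a,\ b\text{ and }AW\text{ are nonnegative at every }y\le x. \tag{11}
$$

**Case 4: $1<\varepsilon_2<\varepsilon_1$ and $\mu_1\le\mu_2$.** Equation (7) can be written as

$$
b=D+\frac{\mu_1+A}{\mu_2+A}\,a-\frac{\delta}{\mu_2}.
$$

Substitute this into (10) and use the second form of (8):

$$
D(\cdot+e_1)=\frac{\mu_1}{p+A}\,D+\frac{\theta_2\delta}{p\mu_2}
+\frac{-\alpha(\mu_2+A)+\theta_1m_2(\mu_1-\mu_2)}{(p+A)(q+A)(\mu_2+A)}\,a .
$$

Here $\delta\ge0$, $-\alpha>0$ and $m_2(\mu_1-\mu_2)\ge0$. After splitting the last fraction and cancelling $\mu_2+A$ in its first part, every operator is a nonnegative multiple of a product of operators $(c+A)^{-1}$. By (11), $D(x+e_1)\ge0$.

**Case 5: $1<\varepsilon_2<\varepsilon_1$, $\mu_1>\mu_2$ and $R_1\ge R_2$.** From $a=R_1+G_1W-W$ and $b-D=R_2+G_2W-W$, we get

$$
a=b-D+R_1-R_2+\frac{\mu_1-\mu_2}{(\mu_1+A)(\mu_2+A)}\,AW.
$$

Substituting into (10) gives

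$$
\begin{aligned}
D(\cdot+e_1)={}&\frac{\mu_2}{q+A}\,D+\frac{\theta_1(R_1-R_2)}{q}
+\Big(\frac{\mu_1}{p+A}-\frac{\mu_2}{q+A}\Big)b\\
&+\Big(1+\frac{\theta_1-\mu_2}{\mu_2+A}\Big)\frac{\mu_1-\mu_2}{(q+A)(\mu_1+A)}\,AW .
\end{aligned}
$$

In this case $\theta_1>\mu_1>\mu_2$, and

$$
q-p=\mu_1(\varepsilon_1-1)-\mu_2(\varepsilon_2-1)>0.
$$

The operator applied to $b$ equals

$$
\frac{\mu_1-\mu_2}{p+A}+\frac{\mu_2(q-p)}{(p+A)(q+A)},
$$

so it has nonnegative weights. By (11), all four terms are nonnegative at $x$. This completes the induction and the proof. ∎

## Appendix B: Remaining Proofs

We keep the notation of Appendix A.1.

### B.1 Proof of Proposition 1

By Observation 1, optimality in either model implies $D_j\ge0$. A direct computation gives

$$
D_j(e_i)=\frac{R_i\theta_i}{q}-\frac{R_j\theta_j}{p},
$$

which proves (C2).

For (C1), consider the states $ne_j$ as $n\to\infty$. On these states,

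$$
(c+A)^{-1}f(ne_j)=\int_0^\infty e^{-ct}\,\mathbb E f(Z_te_j)\,dt,\qquad Z_t\sim\mathrm{Binomial}(n,e^{-\theta_jt}).
$$

By dominated convergence, $f(ne_j)\to\ell$ implies $(c+A)^{-1}f(ne_j)\to\ell/c$.

Both $u_j$ and $D_j$ vanish on these states. As in (9), $b(ne_j)\to0$, and (5) gives $b'(ne_j)\to0$. Identity (6) then gives $u_j(ne_j+e_i)\to\theta_i\delta/\mu_i$. Finally, (1) shows that $(q+A)[D_j(\cdot+e_i)]=u_j(\cdot+e_i)$ on these states. Therefore

$$
D_j(ne_j+e_i)\to\frac{\theta_i\delta}{\mu_iq},
$$

and $\delta\ge0$. ∎

### B.2 Proof of Theorem 2

Necessity is Proposition 1. For sufficiency, put $h_{ij}=-\Delta_i\Delta_jW$. We prove the following two statements together, by induction on $n$:

- $(U_n)$: $u_j(x)\ge0$ for all $j$ and all $|x|\le n-1$.
- $(H_n)$: $h_{ij}(x)\ge0$ for all $i,j$ and all $|x|\le n-2$.

Both hold for $n=1$. Assume that they hold for $n$.

*Step 1: marginal values.* We claim that

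$$
(\theta_j+A)\Delta_jW(y)=AW(y+e_j)-AW(y)\ge0\qquad\text{for }|y|\le n-1. \tag{12}
$$

At $y=0$ the left side is $\theta_jR_j$. Otherwise, let $l$ be the top class of $y$. By (4),

$$
AW(y+e_j)-AW(y)=u_l(y+e_j-e_l)+m_lh_{lj}(y-e_l),
$$

which is nonnegative by $(U_n)$ and $(H_n)$. This proves (12). In particular, $\Delta_jW(y)\ge0$ for $|y|\le n-1$.

*Step 2: proof of $(H_{n+1})$.* Let $|x|=n-1$ and $i\le j$. If $x\in X_i$, then (5) and (12) give

$$
h_{ij}(x)=\big[(p+A)^{-1}(\theta_j+A)\Delta_jW\big](x)\ge0.
$$

Otherwise the top class $l$ of $x$ satisfies $l<i$. Apply $-\Delta_i\Delta_j$ to the identity $W(\cdot+e_l)=R_l+G_lW$, which holds on $X_l$. By (1) and $(H_n)$,

$$
h_{ij}(x)=\Big[\frac{\mu_l}{\mu_l+\theta_i+\theta_j+A}\,h_{ij}\Big](x-e_l)\ge0.
$$

*Step 3: proof of $(U_{n+1})$.* Since $u_j=0$ on $X_j$, we need only consider states $x+e_i$ with $i<j$, $x\in X_i$ and $|x|=n-1$.

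On the states $y\le x$, the function $b$ is nonnegative and nonincreasing, with $b(0)=R_j$. Hence (5) gives $\kappa b\le b'\le\kappa R_j$ there, and Step 2 gives $b'\le b$. So $(b,b')$ lies in the triangle with corners

$$
(0,0),\qquad(R_j,\kappa R_j),\qquad(\kappa R_j,\kappa R_j).
$$

By Lemma 2, $S(b,b')\ge0$ at every $y\le x$. Since $m_i>0$, identity (6) and $(U_n)$ give $u_j(x+e_i)\ge0$.

Observation 1 now yields optimality in both models. ∎

### B.3 Proof of Theorem 3

Condition on the arrivals in $[0,T]$ and reveal them to the controller. The priority policy does not use this information, so it suffices to prove optimality for a fixed finite arrival sequence.

Let $W_t(x)$ be the expected reward of the priority policy on $(t,T]$, and put $I_k=\rho_k-m_k\nabla_kW_t$. Write $l$ for the top class of $x$, with $l=\infty$ when $x=0$. Let $F(x)=I_l(x)$ and $F(0)=0$. Then $W_T=0$, and between arrivals

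$$
LW_t=F,\qquad L=-\partial_t+A.
$$

At a class-$k$ arrival, $W_{t-}=W_t(\cdot+e_k)$.

We show that the following quantities are nonnegative at all states and times:

$$
b_j=\Delta_jW_t,\qquad r_j=R_j-b_j,\qquad h_{ij}=-\Delta_i\Delta_jW_t\quad(i\le j),
$$

$$
d_{ij}=\kappa R_j-b_j(\cdot+e_i),\qquad g_{ij}=(I_i-I_j)(\cdot+e_i+e_j)\quad(i<j).
$$

They are nonnegative at $T$, by (C1). An arrival only shifts their arguments. It remains to move backward through an interval without arrivals.

Call an expression a *positive form* if it is a nonnegative constant plus a combination of the listed quantities with nonnegative constant coefficients. For $x\ne0$, $F(x)=\theta_lR_l+m_lr_l(x-e_l)$ is a positive form. So is

$$
\Delta_jF(x)=
\begin{cases}
m_lh_{lj}(x-e_l), & l\le j,\\
g_{jl}(x-e_l)+m_lh_{jl}(x-e_l), & j<l<\infty,\\
\theta_jR_j+m_jr_j(0), & x=0.
\end{cases}
$$

By Lemma 2, $S$ is nonnegative at all four corners of the polygon

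$$
\{(y,y'):\ y'\ge0,\ \ y-y'\ge0,\ \ R_j-y\ge0,\ \ \kappa R_j-y'\ge0\}.
$$

The affine Farkas lemma shows that $S_{ij}:=S(b_j,b_j(\cdot+e_i))$ is a positive form in $b_j(\cdot+e_i)$, $h_{ij}$, $r_j$ and $d_{ij}$.

We now derive the differential equations. By (1),

$$
(L+\theta_j)b_j=\Delta_jF,\qquad
(L+\theta_j)[b_j(\cdot+e_i)]=\theta_ih_{ij}+\Delta_jF(\cdot+e_i). \tag{13}
$$

The second identity also holds with $i$ and $j$ exchanged. The first gives

$$
(L+\theta_j)r_j=
\begin{cases}
\theta_jR_j-m_l\nabla_lr_j,& l\le j,\\
F-m_jr_j,& l>j.
\end{cases}
$$

Note that $g_{ij}=\delta-m_ib_i(\cdot+e_j)+m_jb_j(\cdot+e_i)$. If $l<i$, class $l$ is served at each of $x$, $x+e_i$, $x+e_j$ and $x+e_i+e_j$. Then (13) gives

$$
\begin{aligned}
(L+\theta_i+\theta_j)h_{ij}&=-m_l\nabla_lh_{ij},\\
(L+\theta_i+\theta_j)d_{ij}&=\theta_jm_iR_j/p+\theta_ir_j-m_l\nabla_ld_{ij},\\
(L+\theta_i)g_{ij}&=S_{ij}-m_l\nabla_lg_{ij}.
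\end{aligned}
$$

If $l\ge i$, then $\Delta_jF(x+e_i)=m_ih_{ij}(x)$ and, for $i<j$,

$$
\Delta_iF(x+e_j)=g_{ij}(x)+m_jh_{ij}(x)-\mathbf 1_{l<j}\,g_{lj}(x-e_l).
$$

In this case (13) gives

$$
\begin{aligned}
(L+p)h_{ij}&=\Delta_jF,\\
(L+p)d_{ij}&=\mu_ir_j,\\
(L+\mu_i)g_{ij}&=S_{ij}+m_i\mathbf 1_{l<j}\,g_{lj}(x-e_l).
\end{aligned}
$$

Fix $n$, and let $v$ collect the listed quantities that involve $W_t$ only at states with at most $n$ jobs. The equations above form a closed finite system $-\partial_tv=Mv+v_0$. The vector $v_0$ and all off-diagonal entries of $M$ are nonnegative. Hence $e^{sM}$ has nonnegative entries for $s\ge0$, and $v\ge0$ is preserved backward in time.

Finally, $g_{ij}\ge0$ says that the top class maximizes $I_k$ among the classes present, and $F\ge0$ says that idling is no better. Thus $W_t$ solves the finite-horizon optimality equation, and the priority policy is optimal. ∎

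### B.4 Proof of Theorem 4

Both cases reduce to a nondecreasing function $U$ that satisfies, for $z\ne0$,

$$
AU(z)=\max_{i:\,z_i>0}I_i(z),\qquad I_i=\rho_i-\gamma_i\nabla_iU,
$$

where $\gamma_1,\gamma_2>0$ and the maximizers are the optimal actions.

- In case 2, take $U=V$ and $\gamma_i=m_i$.
- In case 1, take $U=G_1V$ and $\gamma_i=\mu_1$. The equation follows from $AU=\mu_1(V-U)$ and (2).

In both cases, $\omega_i=\theta_i/\gamma_i$ satisfies $\omega_1\le\omega_2$. We prove that $I_1-I_2$ is nondecreasing in $z_1$.

Let $\varphi=\Delta_1U\ge0$ and $f=\Delta_1AU$. For $z_i\ge1$, put

$$
\pi_i(z)=I_i(z+e_1)-I_i(z)=\gamma_i\big(\varphi(z-e_i)-\varphi(z)\big).
$$

By (1), $f=(\theta_1+A)\varphi$. Equivalently,

$$
\theta_1\varphi(z)=f(z)+\omega_1z_1\pi_1(z)+\omega_2z_2\pi_2(z).
$$

Set $Y(z)=1+\omega_1z_1+\omega_2z_2$ and $\psi=\theta_1\varphi/Y$. Then $\psi$ is a weighted average of $f$, $\pi_1$ and $\pi_2$. We claim that

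$$
\pi_1(z)\ge\psi(z)\ \text{ if }z_1\ge1,\qquad \pi_2(z)\le\psi(z)\ \text{ if }z_2\ge1. \tag{14}
$$

If $z_2=0$, then $f=\pi_1$. If $z_1=0$, then $f\ge\pi_2$. So (14) holds on both axes.

Now let $z_1,z_2\ge1$, and assume (14) at smaller states. Since $f$ is a difference of two maxima, it lies between $\pi_1$ and $\pi_2$. It therefore suffices to prove $\pi_1(z)\ge\pi_2(z)$.

Suppose not. Then $\pi_1(z)<\psi(z)<\pi_2(z)$. Write $Y=Y(z)$, $Y_i=Y-\omega_i$ and $\tau_i=\theta_1/\gamma_i$. Combining (14) at $z-e_1$ with $\pi_1(z)<\psi(z)$ gives

$$
\varphi(z-e_1-e_2)\le\Big(1+\frac{\tau_2}{Y_1}\Big)\varphi(z-e_1)
<\Big(1+\frac{\tau_2}{Y_1}\Big)\Big(1+\frac{\tau_1}{Y}\Big)\varphi(z).
$$

Combining (14) at $z-e_2$ with $\pi_2(z)>\psi(z)$ gives

$$
\varphi(z-e_1-e_2)\ge\Big(1+\frac{\tau_1}{Y_2}\Big)\varphi(z-e_2)
>\Big(1+\frac{\tau_1}{Y_2}\Big)\Big(1+\frac{\tau_2}{Y}\Big)\varphi(z).
$$

The coefficient of $\varphi(z)$ in the lower bound, minus its coefficient in the upper bound, equals

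$$
\frac{\theta_1\big[\theta_2Y_1-\theta_1Y_2+\theta_1(\omega_2-\omega_1)\big]}{\gamma_1\gamma_2\,YY_1Y_2}.
$$

This is nonnegative, because $\theta_2\ge\theta_1$, $\omega_2\ge\omega_1$ and $Y_1\ge Y_2>0$. Since $\varphi(z)\ge0$, the two bounds contradict each other. This proves (14).

Hence $\pi_1\ge\pi_2$ whenever both classes are present, so $I_1-I_2$ is nondecreasing in $z_1$. Take $t(z_2)$ to be the least $z_1\ge1$ with $I_1(z)\ge I_2(z)$, or $\infty$ if there is none. ∎
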